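\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\vr}[1]{\mathcal{#1}}
\newcommand{\dto}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Directed J\'onsson and Gumm terms by one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kazda, Kozik, McKenzie and Moore showed that J\'onsson terms and Gumm terms
can always be replaced by directed ones, with no loss of absorption. We give a
short proof. The substitution $s\mapsto s(f,s(f,z))$ removes one backward step
from a path of binary terms, and induction on the number of backward steps
settles the distributive and the modular case together. A small variation
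leaves the number of terms unchanged, which recovers a theorem of Lipparini.
\end{abstract}

\section{Introduction}

J\'onsson's theorem of 1967~\cite{jonsson} describes congruence distributivity
by a chain of ternary terms. In the form used here, it says that a variety
$\vr V$ is congruence distributive exactly when, for some $n\geq 0$, it has
terms $J_1,\dots,J_{2n+1}$ satisfying
\begin{equation}\tag{$\mathrm{J}(n)$}
\begin{aligned}
  & J_1(x,x,z)=x, \qquad J_{2n+1}(x,z,z)=z, \\
  & J_i(x,y,x)=x && (1\leq i\leq 2n+1), \\
  & J_{2i-1}(x,z,z)=J_{2i}(x,z,z) && (1\leq i\leq n), \\
  & J_{2i}(x,x,z)=J_{2i+1}(x,x,z) && (1\leq i\leq n).
\end{aligned}
\end{equation}
Two kinds of link alternate in this chain. A chain of \emph{directed J\'onsson
terms} $D_1,\dots,D_m$ has only one kind:
\begin{equation}\tag{$\mathrm{DJ}(m)$}
\begin{aligned}
  & D_1(x,x,z)=x, \qquad D_m(x,z,z)=z, \\
  & D_i(x,y,x)=x && (1\leq i\leq m), \\
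  & D_i(x,z,z)=D_{i+1}(x,x,z) && (1\leq i<m).
\end{aligned}
\end{equation}

For congruence modularity, one more term is attached to the end of the chain.
The condition $\mathrm{G}(n)$ on \emph{Gumm terms} $J_1,\dots,J_{2n+1},P$ is
$\mathrm{J}(n)$ with the equation $J_{2n+1}(x,z,z)=z$ replaced by
\[
  J_{2n+1}(x,z,z)=P(x,z,z), \qquad P(x,x,z)=z.
\]
By Gumm~\cite{gumm}, a variety is congruence modular exactly when it satisfies
$\mathrm{G}(n)$ for some $n$. Likewise, the condition $\mathrm{DG}(m)$ on
\emph{directed Gumm terms} $D_1,\dots,D_m,Q$ is $\mathrm{DJ}(m)$ with
$D_m(x,z,z)=z$ replaced by
\[
  D_m(x,z,z)=Q(x,z,z), \qquad Q(x,x,z)=z.
\]

Finally, Hagemann and Mitschke~\cite{hm} showed that a variety is congruence
$(k+1)$-permutable exactly when it has terms $H_1,\dots,H_k$ satisfying
\begin{equation}\tag{$\mathrm{H}(k)$}
\begin{aligned}
  & H_1(x,z,z)=x, \qquad H_k(x,x,z)=z, \\
  & H_i(x,x,z)=H_{i+1}(x,z,z) && (1\leq i<k).
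\end{aligned}
\end{equation}
Adding $H_i(x,y,x)=x$ for all $i$ gives the condition $\mathrm{P}(k)$ on
\emph{Pixley terms}. These three classical characterizations are the only
results that we use without proof.

Our subject is the following theorem of Kazda, Kozik, McKenzie and
Moore~\cite[Theorem~1.1]{kkmm}, who attribute its second part to Lipparini.

\begin{thm}\label{thm:main}
The following hold for every variety $\vr V$.
\begin{enumerate}
\item $\vr V$ is congruence distributive if and only if it satisfies
  $\mathrm{DJ}(m)$ for some $m$. One sequence of terms then satisfies both
  $\mathrm{J}(n)$ and $\mathrm{DJ}(2n+1)$, for some $n\geq1$.
\item For $k\geq 1$, $\vr V$ is congruence distributive and $(k+1)$-permutable
  if and only if it satisfies $\mathrm{P}(k)$.
\item $\vr V$ is congruence modular if and only if it satisfies
  $\mathrm{DG}(m)$ for some $m$. One sequence of terms then satisfies both
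  $\mathrm{G}(n)$ and $\mathrm{DG}(2n+1)$, for some $n\geq1$.
\end{enumerate}
\end{thm}

The proof in~\cite{kkmm} views a J\'onsson chain as a zigzag of arrows between
binary terms. It shortens the zigzag by constructing auxiliary ``boxes'',
running the entire J\'onsson chain through each box, and keeping track of
iterated powers of terms. Lipparini~\cite{lipparini} later found a proof that
does not increase the number of terms. He reverses one arrow $f\leftarrow g$
at a time, by passing to $f(f,g)\to g(f,g)$, and replaces each later vertex
$s$ by $s(f,s)$. This works only in the presence of additional relations
between distant vertices of the zigzag. He creates these by a separate
induction, using substitutions of the form $s\mapsto s(f,z)$, and must keep
them available as the arrows are reversed.

We take the framework from~\cite{kkmm} and the reversal step
from~\cite{lipparini}. The new point is to replace $s$ by $s(f,s(f,z))$. This
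map preserves all arrows unconditionally, so the zigzag needs no preparation
and the induction carries no side conditions. What remains of the construction
is the single line~\eqref{eq:key}. It also yields the stronger statements about
absorption proved in~\cite{kkmm}.

We first dispose of the easy implications, as in~\cite[Observation~1.2]{kkmm}.

\begin{observation}\label{obs}
If $\vr V$ satisfies $\mathrm{DJ}(m)$, then one sequence of terms satisfies
$\mathrm{J}(m)$ and $\mathrm{DJ}(2m+1)$. The same is true with $\mathrm{DG}$
and $\mathrm{G}$ in place of $\mathrm{DJ}$ and $\mathrm{J}$.
\end{observation}
\begin{proof}
Put $J_1=x$, and for $1\leq i\leq m$ put $J_{2i}(x,y,z)=D_i(x,x,z)$ and
$J_{2i+1}=D_i$. In the Gumm case put $P=Q$. Then
$J_{2i-1}(x,z,z)=J_{2i}(x,y,z)=J_{2i+1}(x,x,z)$, which gives the links of both
systems. The other equations are immediate.
\end{proof}

\section{Absorption}\label{sec:abs}

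We use the variant of Barto and Kozik's absorption~\cite{bk} that is studied
in~\cite{kkmm}. Let $\m B\leq\m A$, and let $\vr J$ be a set of idempotent
ternary terms. We say that $\m B$ \emph{middle absorbs} $\m A$ with respect to
$\vr J$, and write $\m B\lhd^m_{\vr J}\m A$, if $t(B,A,B)\subseteq B$ for all
$t\in\vr J$. A \emph{weak} chain of J\'onsson or Gumm terms, directed or not,
is one for which the equations $t(x,y,x)=x$ are not required. Setting $z=x$
shows that all terms in a weak chain, and all terms in $\mathrm{H}(k)$, are
idempotent.

Fix a variety $\vr V$. Let $\m F_3$ be the algebra of idempotent terms in
$x,y,z$, taken modulo the identities of $\vr V$, whose operations are all the
idempotent terms of $\vr V$. Let $\m F_2$ be the subalgebra of terms in $x$
and $z$.

\begin{df}
A term $t\in F_3$ \emph{inherits from} $\vr J\subseteq F_3$ if
\begin{enumerate}
\item[(i)] $\m B\lhd^m_{\vr J}\m A$ implies $\m B\lhd^m_{\{t\}}\m A$ whenever
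  $\m B\leq\m A\in\vr V$, and
\item[(ii)] $t(x,y,x)=x$, provided that all members of $\vr J$ satisfy this
  equation.
\end{enumerate}
A subuniverse $\vr G$ of $\m F_3$ is \emph{closed} if it contains $F_2$ and
\begin{equation}\label{eq:closed}
  t(a,b,c)\in\vr G \quad\text{for all } t,a,c\in\vr G \text{ and } b\in F_3.
\end{equation}
\end{df}

\begin{observation}\label{obs:closed}
The terms that inherit from $\vr J$ form a closed set containing $\vr J$.
\end{observation}
\begin{proof}
For $\m B\leq\m A\in\vr V$, the terms $t\in F_3$ with $t(B,A,B)\subseteq B$
form a subuniverse containing $F_2$, because $B$ is a subuniverse. They
satisfy~\eqref{eq:closed}, because $t(a,b,c)$ maps $B\times A\times B$ into
$t(B,A,B)$. The terms with $t(x,y,x)=x$ form a subuniverse containing $F_2$ by
idempotence. They satisfy~\eqref{eq:closed} because $t(x,b(x,y,x),x)=x$. The
set in question is the intersection of those of the above sets that contain
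$\vr J$.
\end{proof}

The next theorem contains Theorems~2.2 and~6.1 of~\cite{kkmm}. We prove its two
parts in Sections~\ref{sec:J} and~\ref{sec:G}.

\begin{thm}\label{thm:abs}
Let $\vr J=\{J_1,\dots,J_{2n+1}\}$.
\begin{enumerate}
\item If $J_1,\dots,J_{2n+1}$ is a weak J\'onsson chain of $\vr V$, then
  $\vr V$ has a weak directed J\'onsson chain $D_1,\dots,D_m$ in which each
  $D_i$ inherits from $\vr J$.
\item If $J_1,\dots,J_{2n+1},P$ is a weak Gumm chain of $\vr V$, then $\vr V$
  has a weak directed Gumm chain $D_1,\dots,D_m,Q$ in which each $D_i$ inherits
  from $\vr J$.
\end{enumerate}
\end{thm}

\section{Paths in the free algebra}\label{sec:paths}

Fix a closed set $\vr G$. For $s,u,v\in F_2$, we write $s(u,v)$ for the result
of substituting $u$ for $x$ and $v$ for $z$ in $s$. In particular $x(u,v)=u$,
$z(u,v)=v$ and $s(x,z)=s$.

A term $t\in F_3$ \emph{leads from $r$ to $s$} if $t(x,x,z)=r$ and
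$t(x,z,z)=s$. We write $r\dto s$ if some $t\in F_3$ leads from $r$ to $s$, and
$r\to s$ if some $t\in\vr G$ does. As in~\cite{kv,lipparini}, an arrow is a
single step; the transitive closure of $\to$ is denoted by $\to^*$. Note that
$r\to s$ implies $r\dto s$.

Since $\vr G$ is a subuniverse containing $F_2$, the relation $\to$ is
reflexive and compatible with all idempotent terms. Moreover, for $t\in\vr G$,
\begin{equation}\label{eq:mid}
  u\to u',\quad w\dto w',\quad v\to v'
  \quad\Longrightarrow\quad t(u,w,v)\to t(u',w',v').
\end{equation}
Indeed, if $a,b,c$ witness the three arrows on the left, then $t(a,b,c)$ lies
in $\vr G$ by~\eqref{eq:closed} and witnesses the arrow on the right.

We need three rules, all of which appear in
\cite[Proposition~3.2]{lipparini} for the set $\vr G=\{t: t(x,y,x)=x\}$.

\begin{lm}\label{lm:rules}
Let $r,s,u,u',v,v'\in F_2$.
\begin{enumerate}
\item[(a)] $u\dto s(u,z)$. In particular, $x\dto s$ and $u\dto z$.
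\item[(b)] If $r\to s$, $u\to u'$, $v\to v'$ and $u\dto v'$, then
  $r(u,v)\to s(u',v')$.
\item[(c)] If $r\to s$ and $v\dto u$, then $s(u,v)\to r(u,v)$.
\end{enumerate}
\end{lm}
\begin{proof}
The term $s(u(x,z),u(y,z))$ leads from $u$ to $s(u,z)$, which proves (a). If
$t\in\vr G$ leads from $r$ to $s$, then~\eqref{eq:mid} gives
$t(u,u,v)\to t(u',v',v')$ in case (b), and $t(u,v,v)\to t(u,u,v)$ in case (c).
These are the required arrows.
\end{proof}

For $f\in F_2$, define $\Phi_f\colon F_2\to F_2$ by
\[
  \Phi_f(s)=s(f,s(f,z)).
\]

\begin{lm}\label{lm:key}
The map $\Phi_f$ fixes $z$ and preserves $\to$ and $\dto$. If
$x\to^* f\leftarrow g$, then $x\to^*\Phi_f(g)$.
\end{lm}
\begin{proof}
Clearly $\Phi_f(z)=z$. Let $r\to s$. By rule (a) we have $f\dto z$ and
$f\dto s(f,z)$. So rule (b) gives first $r(f,z)\to s(f,z)$ and then
$\Phi_f(r)\to\Phi_f(s)$. Taking $F_3$ itself as the closed set, we see that
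$\Phi_f$ preserves $\dto$ too.

If $x\to^*f\leftarrow g$, then
\begin{equation}\label{eq:key}
  x=x(x,g)\;\to^*\;f(x,g)\;\to^*\;f(f,g)\;\to\;g(f,g)\;\to^*\;g(f,g(f,z)).
\end{equation}
The first step is rule (b), applied to each arrow of $x\to^*f$, with
$x\dto g$. The third step is rule (c), with $g\to f$ and $g\dto f$. The second
and fourth steps follow from $x\to^*f$ by compatibility, since $g=g(x,z)$.
\end{proof}

A \emph{fence} from $s_0$ to $s_m$ is a sequence $s_0,\dots,s_m$ in which each
step is marked either as a forward arrow $s_j\to s_{j+1}$ or as a backward
arrow $s_j\leftarrow s_{j+1}$. The directions need not alternate.

\begin{thm}\label{thm:core}
Suppose that there is a fence from $x$ to $e$. If $e=z$, then $x\to^*z$. If
$z\dto e$, then $x\to^*e'$ for some $e'$ with $z\dto e'$.
\end{thm}
\begin{proof}
We use induction on the number of backward arrows. If there are none, we are
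done. Otherwise the fence begins with $x\to^*f\leftarrow g$ and continues from
$g$ to $e$. By Lemma~\ref{lm:key} we have $x\to^*\Phi_f(g)$, and $\Phi_f$ maps
the part from $g$ to $e$ to a fence with the same directions. Together these
form a fence from $x$ to $\Phi_f(e)$ with one backward arrow fewer. Finally,
$e=z$ implies $\Phi_f(e)=z$, and $z\dto e$ implies $z\dto\Phi_f(e)$.
\end{proof}

\section{Directed J\'onsson terms}\label{sec:J}

From now on, $\vr G$ is the closed set of terms that inherit from $\vr J$.

\begin{proof}[Proof of Theorem~\ref{thm:abs}(1)]
Each $J_i$ lies in $\vr G$ and leads from $J_i(x,x,z)$ to $J_i(x,z,z)$. The
links of the chain therefore give a fence
\begin{equation}\label{eq:fence}
  x\to J_1(x,z,z)\leftarrow J_2(x,x,z)\to J_3(x,z,z)\leftarrow\dots\to
  J_{2n+1}(x,z,z).
\end{equation}
It ends at $z$, so Theorem~\ref{thm:core} gives a path
$x=s_0\to s_1\to\dots\to s_m=z$. Choose $D_i\in\vr G$ leading from $s_{i-1}$
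to $s_i$. Then $D_1,\dots,D_m$ is a weak directed J\'onsson chain.
\end{proof}

If the $J_i$ are J\'onsson terms, then the $D_i$ satisfy $\mathrm{DJ}(m)$ by
inheritance. With J\'onsson's theorem and Observation~\ref{obs}, this proves
Theorem~\ref{thm:main}(1). We also obtain \cite[Theorem~2.1]{kkmm}.

\begin{cor}\label{cor:pre}
Let $\m E\leq\m F\leq\m A^2$ be preorders on $A$. If
$\m E\lhd^m_{\vr J}\m F$ for a weak J\'onsson chain $\vr J$ of $\m A$, then
$E=F$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:abs}(1) to the variety generated by $\m A$. For
$(a,b)\in F$, applying $D_i$ to $(a,a),(a,b),(b,b)$ gives
$(D_i(a,a,b),D_i(a,b,b))\in E$. These pairs form a path from $a$ to $b$.
\end{proof}

\section{Pixley terms}\label{sec:P}

This part needs only the classical arguments of~\cite{hm}, which are used in
the same way in~\cite{kkmm}. We include them for completeness.

\begin{thm}\label{thm:pixley}
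A $(k+1)$-permutable variety with J\'onsson terms $\vr J$ has Pixley terms
$P_1,\dots,P_k$ that inherit from $\vr J$.
\end{thm}
\begin{proof}
Let $H_1,\dots,H_k$ satisfy $\mathrm{H}(k)$. If $a\to b$, then
\[
  b=H_1(b,a,a)\to H_1(b,b,a)=H_2(b,a,a)\to\dots\to H_k(b,b,a)=a.
\]
Hence~\eqref{eq:fence} yields $z\to^*x$. Given any path
$a_0\to\dots\to a_{k+1}$, the arrows
\[
  H_i(a_{i-1},a_i,a_i)\to H_i(a_i,a_i,a_{i+1}) \qquad (1\leq i\leq k)
\]
form a path of length $k$ from $a_0$ to $a_{k+1}$. By repeated shortening, or
by reflexivity if the path is too short, we get
$x=s_0\leftarrow s_1\leftarrow\dots\leftarrow s_k=z$. Choose $P_i\in\vr G$
leading from $s_i$ to $s_{i-1}$. These terms satisfy $\mathrm{P}(k)$.
\end{proof}

Conversely, suppose that $\vr J=\{P_1,\dots,P_k\}$ satisfies $\mathrm{P}(k)$.
Then $\mathrm{H}(k)$ holds, so $\vr V$ is $(k+1)$-permutable. The $P_i$ also
give a fence $x\leftarrow\dots\leftarrow z$, so $x\to^*z$ by
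Theorem~\ref{thm:core}. The terms witnessing this path are directed J\'onsson
terms, and $\vr V$ is congruence distributive. This proves
Theorem~\ref{thm:main}(2).

\section{Directed Gumm terms}\label{sec:G}

\begin{proof}[Proof of Theorem~\ref{thm:abs}(2)]
The fence~\eqref{eq:fence} now ends at $e=P(x,z,z)$, and $P$ witnesses
$z\dto e$. Theorem~\ref{thm:core} gives a path $x=s_0\to\dots\to s_m$ with
$z\dto s_m$. Choose $D_i\in\vr G$ leading from $s_{i-1}$ to $s_i$, and
$Q\in F_3$ leading from $z$ to $s_m$. Then $D_1,\dots,D_m,Q$ is a weak directed
Gumm chain.
\end{proof}

Starting from Gumm terms, we get $\mathrm{DG}(m)$ by inheritance. With Gumm's
theorem and Observation~\ref{obs}, this proves Theorem~\ref{thm:main}(3), and
the proof of Theorem~\ref{thm:main} is complete. We also obtain
\cite[Theorem~6.2]{kkmm}.

\begin{cor}
Let $\m E\leq\m F\leq\m A^2$ be reflexive, let $\vr J,P$ be a weak Gumm chain
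of $\m A$, and suppose that $\m E\lhd^m_{\vr J}\m F$. For each $(a,b)\in F$,
some $c\in A$ has $(b,c)\in F$ and $(a,c)$ in the transitive closure of $E$.
\end{cor}
\begin{proof}
Take $c=Q(a,b,b)$. Then $(b,c)=(Q(a,a,b),Q(a,b,b))\in F$, and the $D_i$ give
an $E$-path from $a$ to $c$ as in Corollary~\ref{cor:pre}.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} says nothing about the number of directed terms, and
our proof makes no attempt to economize: \eqref{eq:key} turns a path
$x\to^*f$ of length $\ell$ into one of length $3\ell+1$. The growth can be
avoided by moving the outer term and its arguments simultaneously. For
J\'onsson terms, the resulting count is Lipparini's theorem~\cite{lipparini},
which answered the question at the end of~\cite{kkmm}. We claim no novelty for
the count in either case. The recursion for $u_j$ below resembles the one in
\cite[Proposition~4.1]{lipparini}.

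\begin{thm}
In both parts of Theorem~\ref{thm:abs} one can take $m=2n+1$.
\end{thm}
\begin{proof}
Consider a fence from $x$ to $e$ that begins
\[
  x=s_0\to\dots\to s_i\leftarrow s_{i+1}\to s_{i+2} \qquad (i\geq1).
\]
We construct a fence of the same length from $x$ to some $\Phi_f(e)$, in which
the displayed backward arrow has become forward and all other directions are
unchanged. Doing this $n$ times to~\eqref{eq:fence} proves the theorem, since
$\Phi_f$ preserves the conditions $e=z$ and $z\dto e$. Put
\[
  u_0=x,\qquad u_j=s_j(u_{j-1},z)\ \ (1\leq j\leq i),\qquad
  f=u_i,\qquad g=s_{i+1}(u_{i-1},z).
\]
By rules (a) and (b), $r\to s$ and $u\to u'$ imply $r(u,z)\to s(u',z)$.
Starting from $u_0\to s_1=u_1$, this gives $u_0\to u_1\to\dots\to u_i=f$, and
then $g\to f$ and $g\to s_{i+2}(f,z)$. For $j<i$, unwinding the recursion shows
that $g=c(u_j,z)$ for some $c\in F_2$, so $u_j\dto g$ by rule (a). Therefore
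\[
  x=s_0(u_0,g)\to s_1(u_1,g)\to\dots\to s_i(f,g)\to s_{i+1}(f,g)
  \to\Phi_f(s_{i+2}).
\]
The first $i$ arrows come from rule (b). The next comes from rule (c), with
$g\dto f$. The last comes from rule (b), with $g\to s_{i+2}(f,z)$ and
$f\dto s_{i+2}(f,z)$. Continue with the image under $\Phi_f$ of the rest of the
fence.
\end{proof}

Lipparini also allows J\'onsson chains with an even number of terms, whose
fences end with a backward arrow $s_i\leftarrow s_{i+1}=z$. The same
construction reverses that last arrow: here $g=z$, so the displayed path
already ends at $s_{i+1}(f,g)=z$.

\end{document}
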